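\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defa}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}

\title[A short proof of multi-particle localization]{A Short Proof of Anderson Localization\\ for a Multi-Particle Quantum Graph}
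\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of Sabri's theorem that $N$ interacting particles on the cubic quantum graph, in a random potential with H\"older continuous distribution, are exponentially and dynamically localized at low energy. One quadratic inequality for fractional moments at a fixed energy replaces the multiscale analysis, and no generalized eigenfunctions are needed. The proof also gives exponential decay, in expectation, of the Hilbert-Schmidt norm of the localized kernel.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A quantum graph is a network of intervals carrying a Schr\"odinger operator, and serves as a model for a mesh of thin wires. If the operator is random, one expects Anderson localization: waves of low energy stay near the place where they started. For one particle on the cubic lattice graph, this was proved in \cite{EHS} for random edge potentials and in \cite{KP} for random vertex couplings.

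With several particles, distant parts of the configuration space see the same random variables. On the lattice this obstacle was overcome by Chulaevsky and Suhov \cite{CS} using multiscale analysis, and by Aizenman and Warzel \cite{AW} using fractional moments. Both methods have been carried over to $\R^d$. Multiscale analysis \cite{CBS,KN} allows H\"older continuous distributions and gives subexponential dynamical bounds; it has simpler fixed-energy versions \cite{Ch1,Ch2}. The fractional moment method \cite{FW} gives exponential bounds, assuming a bounded density. For the multi-particle quantum graph with a H\"older continuous distribution, localization was proved by Sabri \cite{Sab} through multiscale analysis; see also \cite{CS2} for Gaussian potentials. Our aim is a simpler proof of the result of \cite{Sab}.

We recall the model, leaving the details to Section~\ref{sec:model}. Let $\Gamma\subset\R^d$ be the union of the unit segments, called edges, which join nearest neighbours in $\Z^d$. The edges carry independent random variables $\omega_e$ with common law $\mu$. We assume that $\mu$ has support $[q_-,q_+]$, where $q_-<q_+$, and that for some $\alpha\in(0,1]$,
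\begin{equation}\label{eq:holder}
\mu([t,t+\delta])\le C_\mu\,\delta^\alpha\qquad\text{for all }t\in\R,\ \delta>0 .
\end{equation}
The Hamiltonian is $H=H^{(N)}(\omega)=-\Delta+U+W^\omega$ on $L^2(\Gamma^N)$. Here $W^\omega=\omega_{e_1}+\dots+\omega_{e_N}$ on $e_1\times\dots\times e_N$, and $U\ge0$ is a bounded interaction of finite range $r_0$. Clearly $H\ge Nq_-$. It is known that $\sigma(H)\supset[Nq_-,Nq_+]$ almost surely \cite[Theorem 2.2]{Sab}, though we do not use this.

We write $|\cdot|$ for the sup norm, $\chi_\x$ for the indicator of $\{\z:|\z-\x|<1\}$, $P_\omega$ for the spectral projection of $H$, and $\|\cdot\|_2$ for the Hilbert-Schmidt norm. For $\x,\y\in\Z^{Nd}$, the Hausdorff distance between $\{x_1,\dots,x_N\}$ and $\{y_1,\dots,y_N\}$ is denoted by $d_H(\x,\y)$. Note that
\begin{equation}\label{eq:dH}
d_H(\x,\y)\ge|\x|-|\y| .
\end{equation}

\begin{thm}\label{thm:exp}
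There are $\eps_0,m>0$, depending only on $N,d,r_0,\mu$, such that almost surely $H$ has pure point spectrum in $I=[Nq_-,Nq_-+\eps_0]$, and every eigenfunction $\psi$ with eigenvalue in $I$ satisfies
\[
\limsup_{|\x|\to\infty}\frac{\log\|\chi_\x\psi\|}{|\x|}\le-m .
\]
\end{thm}

\begin{thm}\label{thm:dyn}
With the same $I$ and $m$, there is $C<\infty$ such that for all $\x,\y\in\Z^{Nd}$,
\begin{equation}\label{eq:kernel}
\E\Big\{\sup_{|f|\le1}\|\chi_\x f(H)P_\omega(I)\chi_\y\|_2^2\Big\}\le Ce^{-m\,d_H(\x,\y)},
\end{equation}
where $f$ ranges over Borel functions. In particular, if $X$ is multiplication by $|\x|$, then for every bounded $K\subset\Gamma^N$ and every $p>0$,
\begin{equation}\label{eq:moments}
\E\Big\{\sup_{|f|\le1}\|X^{p/2}f(H)P_\omega(I)\chi_K\|_2^2\Big\}<\infty .
\end{equation}
\end{thm}

Theorem~\ref{thm:exp} and \eqref{eq:moments} are Theorems 1.1 and 1.2 of \cite{Sab}, under the same hypotheses. As there, $\mu$ is fixed and $\eps_0$ does not depend on the size of $U$. The bound \eqref{eq:kernel} is stronger, and to our knowledge new for this model. We use nothing beyond textbook tools: the spectral theorem, the min-max principle, basic properties of $W^{1,2}$ on a cube, and the Borel-Cantelli lemma.

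The closest earlier arguments are those of \cite{AW,FW}. From them we take the induction on the number of particles, the doubling of the length scale, and the separate treatment of clustered configurations. Three things make the present proof shorter. First, doubling absorbs powers of the volume, so a crude a priori bound suffices. We obtain one by counting eigenvalues, for any H\"older continuous $\mu$, and so avoid the weak $L^1$ theory of dissipative operators from \cite{AENSS}. Second, the whole induction runs at a fixed energy, without eigenfunction correlators. Third, we pass from resolvents directly to spectral projections in infinite volume.

Several other ideas are borrowed. The a priori bound combines the Birman-Schwinger principle, used for this purpose in \cite{AENSS}, with Stollmann's monotonicity argument \cite{Sto2}; compare \cite[Appendix B]{ASFH} for the lattice. Resampling a boundary layer comes from \cite{AENSS,BNSS}. The expansion in the eigenvalues of a distant subsystem and the two-volume Wegner estimate are standard in \cite{CS,CBS,Sab}. The use of such an estimate to go from one energy to an interval follows \cite{ETV,Ch1}, and the resulting alternative between two cubes is exploited in the spirit of \cite{GK}. Sections~\ref{sec:CT} and \ref{sec:GRI} are versions of familiar estimates \cite{CT,Sto}.

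\section{Multi-particle Quantum Graphs}\label{sec:model}

Let $1\le n\le N$. The space $\Gamma^n\subset\R^{nd}$ is a union of \emph{cells} $e_1\times\dots\times e_n$, each identified with $[0,1]^n$ and given Lebesgue measure. If $Q$ is a union of cells, $W^{1,2}(Q)$ consists of the functions which are $W^{1,2}$ on each cell, with square summable norms, and whose traces agree whenever two cells share an $(n-1)$-dimensional face. By the trace theorem this is a Hilbert space.

The interactions $U^{(n)}:\Gamma^n\to[0,\infty)$ are bounded and measurable, and $U^{(1)}=0$. Finite range means that there is $r_0>0$ such that, for every partition of $\{1,\dots,n\}$ into nonempty sets $J$ and $J^c$,
\begin{equation}\label{eq:range}
\min_{i\in J,\,j\in J^c}|x_i-x_j|\ge r_0\quad\Longrightarrow\quad U^{(n)}(\x)=U^{(|J|)}(x_J)+U^{(|J^c|)}(x_{J^c}) .
\end{equation}
Let $H_Q=H_Q(\omega)$ be the self-adjoint operator of the closed form
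\[
\h_Q[f]=\int_Q|\nabla f|^2+(U^{(n)}+W^\omega)|f|^2,\qquad f\in W^{1,2}(Q),
\]
where $W^\omega=\omega_{e_1}+\dots+\omega_{e_n}$ on $e_1\times\dots\times e_n$. Then $H=H_{\Gamma^N}$. We put $G_Q(E)=(H_Q-E)^{-1}$.

After a shift of the energy we may assume that $\mu$ has support $[0,q]$, so all potentials are non-negative. We fix
\[
s=\alpha/4 .
\]
The letters $c,C$ denote positive constants which may change from line to line. They, and the meaning of ``large'', depend only on $N,d,r_0,\mu$. The points $\x,\y,\uu$ are lattice points, and length scales are positive integers.

\section{Finite-volume operators and geometry of cubes}

\subsection{Finite-volume operators}
A \emph{box} is a set $Q=\Gamma^n\cap\prod_{i=1}^{nd}[a_i,b_i]$ with integers $a_i<b_i$. It is a product $Q_1\times\dots\times Q_n$ of finite graphs, its \emph{factors}. We denote its number of cells by $|Q|$. Three elementary facts will be used.

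First, by Fubini's theorem, $W^{1,2}(Q)$ is the intersection over $j$ of the spaces $L^2\big(\prod_{i\ne j}Q_i;W^{1,2}(Q_j)\big)$. Hence
\begin{equation}\label{eq:sum}
H_Q=H_{Q_1}+\dots+H_{Q_n}+U^{(n)},
\end{equation}
where $H_{Q_j}$ acts on the $j$-th variable.

Second, let $\Pi$ be the projection which replaces a function by its mean on each cell. The Poincar\'e inequality on $[0,1]^n$ gives
\begin{equation}\label{eq:poincare}
\|f\|^2\le\|\Pi f\|^2+\pi^{-2}\|\nabla f\|^2 .
\end{equation}
For a box, $H_Q$ has compact resolvent by Rellich's theorem, and $\Pi$ has rank $|Q|$. So by min-max,
\begin{equation}\label{eq:weyl}
H_Q\text{ has at most $|Q|$ eigenvalues below $\pi^2$, counting multiplicity.}
\end{equation}

Third, multiplication by a bounded real Lipschitz function $\varphi$ preserves $W^{1,2}(Q)$. For $\psi\in D(H_Q)$, the product rule gives
\begin{equation}\label{eq:ims}
(\h_Q-E)[\varphi\psi]=\Re\langle\varphi(H_Q-E)\psi,\varphi\psi\rangle+\|\psi\nabla\varphi\|^2 .
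\end{equation}
Both \eqref{eq:poincare} and \eqref{eq:ims} also hold on $\Gamma^n$. Our $\varphi$ will always be a function of $|\z-\uu|$, whose gradient has length at most $1$.

\subsection{Geometry of cubes}
Let $Q$ be a box or $\Gamma^n$. The \emph{$L$-cube around $\uu$ in $Q$} and its \emph{shell} are
\[
\Lambda=\{\z\in Q:|\z-\uu|\le L+3\},\qquad T=\{\z\in\Lambda:|\z-\uu|\ge L\} .
\]
We use them only when $Q$ contains a lattice point $\x$ with $|\x-\uu|<L$. Then $\Lambda$ is a box and $\chi_\x\chi_T=0$. Rounding coordinates shows that $\chi_T\le\sum_{\z\in T\cap\Z^{nd}}\chi_\z$ on $\Lambda$, so
\begin{equation}\label{eq:cover}
\|\chi_\x G_\Lambda(E)\chi_T\|^s\le\sum_{\z\in T\cap\Z^{nd}}\|\chi_\x G_\Lambda(E)\chi_\z\|^s .
\end{equation}

\begin{defa}
A triple $(Q,\x,\y)$ is \emph{$L$-admissible} if $Q\subset\Gamma^n$ is a box with sides at most $2L+6$, and $\x,\y\in Q$ satisfy
\[
|\x-\y|\ge L/2,\qquad \max_{i,j}|x_i-y_j|\ge L .
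\]
For $0<\eps\le1$ we put
\[
a_n(L,\eps)=\sup\big\{\E\|\chi_\x G_Q(E)\chi_\y\|^s:\ (Q,\x,\y)\text{ is $L$-admissible},\ E\le\eps\big\} .
\]
\end{defa}

The resolvent exists almost surely and $a_n(L,\eps)$ is finite, by Corollary~\ref{cor:apriori} below. The two distance conditions are chosen so that a cube may be centred either at $\x$ or at one of its particles.

\begin{lem}\label{lem:geo}
Let $\x\in Q$ and $|\x-\uu|\le L/2$, and suppose that each $u_j$ is one of $x_1,\dots,x_n$. Let $\Lambda$ be the $L$-cube around $\uu$ in $Q$, with shell $T$. Then for $E\le\eps$,
\[
\E\|\chi_\x G_\Lambda(E)\chi_T\|^s\le CL^{nd}a_n(L,\eps) .
\]
\end{lem}
\begin{proof}
If $\z\in T\cap\Z^{nd}$, then $|\z-\x|\ge L/2$, and $|z_j-u_j|\ge L$ for some $j$. So $(\Lambda,\x,\z)$ is $L$-admissible, and \eqref{eq:cover} applies.
\end{proof}

\subsection{Strategy}
Assuming exponential decay for fewer than $n$ particles, we shall show that
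\[
a_n(2L+7,\eps)\le CL^{4nd}a_n(L,\eps)^2+Ce^{-cL} .
\]
For small $\eps$, the quantity $a_n$ is very small at one initial scale. Repeated squaring then makes it decay exponentially. A grid of energies turns this into a statement about $P_\omega$, from which both theorems follow.

\section{Combes-Thomas estimate}\label{sec:CT}

\begin{lem}\label{lem:CT}
If $Q$ is a box, $0<\gamma\le1$ and $H_Q-E\ge2\gamma^2$, then
\[
\|\chi_\x G_Q(E)\chi_\y\|\le\gamma^{-2}e^{-\gamma(|\x-\y|-2)} .
\]
\end{lem}
\begin{proof}
Let $\psi=G_Q(E)\chi_\y g$ with $\|g\|=1$, and let $\varphi(\z)=e^{\gamma|\z-\y|}$. By \eqref{eq:ims},
\[
2\gamma^2\|\varphi\psi\|^2\le e^\gamma\|\varphi\psi\|+\gamma^2\|\varphi\psi\|^2 .
\]
Thus $\|\varphi\psi\|\le\gamma^{-2}e^\gamma$. Finally, $\varphi\ge e^{\gamma(|\x-\y|-1)}$ on the support of $\chi_\x$.
\end{proof}

\section{Geometric Resolvent Inequality}\label{sec:GRI}

One inequality serves for resolvents and for spectral projections. It allows the potential to be changed on the shell.

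\begin{lem}\label{lem:GRI}
Let $Q$ be a box or $\Gamma^n$, let $\x\in Q$ with $|\x-\uu|<L$, and let $\Lambda$ be the $L$-cube around $\uu$ in $Q$, with shell $T$. Let $\omega,\omega'$ have entries in $[0,q]$ and satisfy $W^\omega=W^{\omega'}$ a.e.\ on $\Lambda\setminus T$. Suppose that $E\le1$ and that $G'=(H_\Lambda(\omega')-E)^{-1}$ exists. Then for $\psi\in D(H_Q(\omega))$ and $g=(H_Q(\omega)-E)\psi$,
\[
\|\chi_\x\psi\|\le C\|\chi_\x G'\chi_T\|\,\|\chi_T\psi\|+C\|G'\|\,\|\chi_\Lambda g\| .
\]
\end{lem}
\begin{proof}
Let $\theta$ and $\zeta$ be continuous, piecewise linear functions of $|\z-\uu|$, with values in $[0,1]$ and slopes $0,\pm1$. We take $\theta=1$ on $[0,L+1]$ and $\theta=0$ beyond $L+2$, while $\zeta=1$ on $[L+1,L+2]$ and $\zeta=0$ outside $[L,L+3]$. Put $v=G'\chi_\x\psi$. Since $\theta$ vanishes on every cell of $Q$ not contained in $\Lambda$, the extension of $\theta v$ by zero lies in $W^{1,2}(Q)$.

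Test the equation for $v$ against $\theta\psi$, test the equation for $\psi$ against $\theta v$, and subtract. This gives
\begin{equation}\label{eq:green}
\|\chi_\x\psi\|^2=\langle g,\theta v\rangle+\langle\psi\nabla\theta,\nabla v\rangle-\langle\nabla\psi,v\nabla\theta\rangle+\langle(W^{\omega'}-W^\omega)\theta\psi,v\rangle .
\end{equation}
The potentials are non-negative and $E\le1$, so \eqref{eq:ims} yields
\[
\|\nabla(\zeta\psi)\|^2\le\|\chi_Tg\|\,\|\chi_T\psi\|+2\|\chi_T\psi\|^2,\qquad
\|\nabla(\zeta v)\|^2\le2\|\chi_Tv\|^2 .
\]
In the second bound we used that $\chi_\x\psi$ vanishes on $T$. As $\zeta=1$ wherever $\nabla\theta\ne0$, we deduce from \eqref{eq:green} that
\[
\|\chi_\x\psi\|^2\le\|\chi_\Lambda g\|\,\|v\|+C\|\chi_Tv\|\big(\|\chi_T\psi\|+\|\chi_Tg\|\big) .
\]
Now insert $\|v\|\le\|G'\|\,\|\chi_\x\psi\|$ and $\|\chi_Tv\|\le\|\chi_\x G'\chi_T\|\,\|\chi_\x\psi\|$.
\end{proof}

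\section{Wegner Estimates}

Let $Q$ be a box and $S$ a set of edges of its factors, so that $|S|\le n|Q|$. Let $V(\z)$ be the number of particles of $\z$ which lie on edges of $S$, and let $\chi^S$ be the indicator of $\{V\ge1\}$. We write $\prob_S$ and $\E_S$ for integration over $(\omega_e)_{e\in S}$, the other variables being fixed.

\begin{thm}\label{thm:wegner}
Let $E\le2$ and $\delta>0$.
\begin{enumerate}[\rm(i)]
\item We have $\prob_S\{E\notin\sigma(H_Q),\ \|\chi^SG_Q(E)\chi^S\|>1/\delta\}\le C|Q|^2\delta^\alpha$.
\item If $S$ contains all edges of one factor, then $\prob_S\{\dist(E,\sigma(H_Q))<\delta\}\le C|Q|^2\delta^\alpha$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume $\delta\le1/n$. Let $\lambda_1(\omega)\le\lambda_2(\omega)\le\dots$ be the eigenvalues of $H_Q(\omega)$, now defined for all real couplings, and put
\[
F(\omega)=\sum_{k\le|Q|}\sgn(\lambda_k(\omega)-E) .
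\]
Each term is non-decreasing in each $\omega_e$. Regard $F$ as a function of a single coupling $t$. For each integer $l$, the set $\{t:F(t-\delta)<l\le F(t+\delta)\}$ lies in an interval of length $2\delta$, and it is empty unless $-|Q|<l\le|Q|$. So by \eqref{eq:holder},
\[
\int\big(F(t+\delta)-F(t-\delta)\big)\,d\mu(t)\le C|Q|\delta^\alpha .
\]
Moving the couplings in $S$ from $\omega_e-\delta$ to $\omega_e+\delta$ one at a time, and recalling that $F$ is integer valued, we get
\begin{equation}\label{eq:jump}
\prob_S\{F(\omega+\delta\one_S)>F(\omega-\delta\one_S)\}\le C|S||Q|\delta^\alpha\le C|Q|^2\delta^\alpha .
\end{equation}
Note that $H_Q(\omega+t\one_S)=H_Q(\omega)+tV$. It suffices to find, on each of the two events, an index $k$ for which $\sgn(\lambda_k(\omega+t\one_S)-E)$ is not constant on $-\delta\le t\le\delta$. Indeed, such a $k$ satisfies $\lambda_k(\omega)\le E+n\delta<\pi^2$. Hence $k\le|Q|$ by \eqref{eq:weyl}, and the event in \eqref{eq:jump} occurs.

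In case (i), the compact self-adjoint operator $K=V^{1/2}G_Q(E)V^{1/2}$ has norm greater than $1/\delta$, because $V\ge\chi^S$. So $K\phi=-\phi/t$ for some $\phi\ne0$ and $0<|t|<\delta$. The vector $\psi=G_Q(E)V^{1/2}\phi$ satisfies $V^{1/2}\psi=-\phi/t\ne0$ and $(H_Q-E)\psi=-tV\psi$. Thus $\lambda_k(\omega+t\one_S)=E$ for some $k$, whereas $\lambda_k(\omega)\ne E$.

In case (ii) we have $V\ge1$. If $|\lambda_k(\omega)-E|<\delta$, it follows that $\lambda_k(\omega-\delta\one_S)<E<\lambda_k(\omega+\delta\one_S)$.
\end{proof}

\begin{coro}\label{cor:apriori}
Let $E\le2$. Almost surely $E\notin\sigma(H_Q)$, and for $0<t\le3s$,
\[
\E\|G_Q(E)\|^t\le C|Q|^2,\qquad \E_S\|\chi^SG_Q(E)\chi^S\|^t\le C|Q|^2\quad\text{a.s.}
\]
\end{coro}
\begin{proof}
Let $\delta\to0$ in (ii). Then integrate the two tail bounds, using $3s<\alpha$.
\end{proof}

\section{Initial Length Scale Estimate}

\begin{thm}\label{thm:ILS}
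There is $c_0\in(0,1]$ such that $a_n(L,c_0/L)\le Ce^{-c\sqrt L}$ for all $L\ge16$.
\end{thm}
\begin{proof}
Let $(Q,\x,\y)$ be $L$-admissible and put $\ell=\lfloor\sqrt L\rfloor$. Some factor $Q_j$ has a side of length at least $L/2\ge2\ell$. A \emph{run} is a straight path of $\ell$ edges of $Q_j$, parallel to that side. Call an edge \emph{high} if $\omega_e\ge q/2$, and let $\mathcal B$ be the event that some run has no high edge. Since $\mu([0,q/2))<1$, we have $\prob(\mathcal B)\le CL^de^{-c\ell}$.

Suppose that $\mathcal B$ does not occur. For each edge $e$ of $Q_j$, choose a run starting at an endpoint of $e$, and let $R_e$ be its union with $e$. Let $e'\subset R_e$ be a high edge. For $f\in W^{1,2}(Q_j)$, $t\in e$ and $t'\in e'$,
\[
|f(t)|^2\le2|f(t')|^2+2(\ell+1)\int_{R_e}|f'|^2 .
\]
Integrating over $t$ and $t'$ gives $\int_e|f|^2\le C\ell\int_{R_e}(|f'|^2+W^\omega|f|^2)$. An edge lies in at most $\ell$ runs, and each run is chosen at most $4d$ times. Summing over $e$, we get $\|f\|^2\le C\ell^2\h_{Q_j}[f]$. By \eqref{eq:sum}, $H_Q\ge3c_0/L$ for a suitable $c_0\in(0,1]$.

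Let $E\le c_0/L$. Outside $\mathcal B$, Lemma~\ref{lem:CT} applies with $\gamma^2=c_0/L$. On $\mathcal B$ we use the Cauchy-Schwarz inequality and Corollary~\ref{cor:apriori}. Altogether,
\[
\E\|\chi_\x G_Q(E)\chi_\y\|^s\le\big(CLe^{-c\sqrt L}\big)^s+C|Q|\,\prob(\mathcal B)^{1/2}\le Ce^{-c\sqrt L} .\qedhere
\]
\end{proof}

\section{Multi-Particle Fractional Moment Analysis}

Put $L_k=2^k-7$ for $k\ge3$, so that $L_{k+1}=2L_k+7$.

\begin{thm}\label{thm:FM}
For each $n\le N$ there is $\eps_n\in(0,1]$, depending only on $N,d,r_0,\mu$, such that $a_n(L_k,\eps_n)\le Ce^{-cL_k}$ for all $k\ge3$.
\end{thm}

We argue by induction on $n$. Throughout this section, assume the theorem for fewer than $n$ particles and put $\eps'=\min(1,\eps_1,\dots,\eps_{n-1})$. Let $(Q,\x,\y)$ be $(2L+7)$-admissible, let $E\le\eps\le\eps'$, and write $G=G_Q(E)$. We distinguish two cases according to the size of $\diam\x=\max_{i,j}|x_i-x_j|$ and $\diam\y$.

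\subsection{Split configurations}
This case does not arise for $n=1$.

\begin{lem}\label{lem:split}
If $L$ is large and $\max(\diam\x,\diam\y)>L/2$, then $\E\|\chi_\x G\chi_\y\|^s\le Ce^{-cL}$.
\end{lem}
\begin{proof}
By symmetry, assume $\diam\x>L/2$. Order the particles along a coordinate realizing the diameter and cut at the largest gap. This gives a partition $J\cup J^c$ with $|x_i-x_j|\ge L/(2n)$ for $i\in J$, $j\in J^c$. Let $\ell$ be the largest of the $L_k$ such that $2\ell+6+r_0\le L/(2n)$; then $\ell\ge cL$. Let $\Lambda=\Lambda_J\times\Lambda_{J^c}$ be the $\ell$-cube around $\x$ in $Q$, with shell $T$. By \eqref{eq:range} and \eqref{eq:sum},
\[
H_\Lambda=H_{\Lambda_J}\otimes1+1\otimes H_{\Lambda_{J^c}} .
\]
The two operators on the right involve disjoint sets of edges, so they are independent.

Let $\z\in T\cap\Z^{nd}$. Exchanging $J$ and $J^c$ if necessary, we have $|x_J-z_J|\ge\ell$, so $(\Lambda_J,x_J,z_J)$ is $\ell$-admissible. In an eigenbasis of $H_{\Lambda_{J^c}}$ the resolvent $G_\Lambda(E)$ is block diagonal, whence
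\[
\|\chi_\x G_\Lambda(E)\chi_\z\|\le\sup_{\lambda\in\sigma(H_{\Lambda_{J^c}})}\|\chi_{x_J}G_{\Lambda_J}(E-\lambda)\chi_{z_J}\| .
\]
The terms with $\lambda\ge3$ are at most $e^{2-\ell}$, by Lemma~\ref{lem:CT} with $\gamma=1$. By \eqref{eq:weyl} there are at most $|\Lambda|$ other terms, and each has $E-\lambda\le\eps'$. Conditioning on $H_{\Lambda_{J^c}}$ and using the induction hypothesis, we get
\[
\E\|\chi_\x G_\Lambda(E)\chi_\z\|^s\le e^{s(2-\ell)}+|\Lambda|\,a_{|J|}(\ell,\eps')\le Ce^{-cL} .
\]
By \eqref{eq:cover}, $\Phi=\|\chi_\x G_\Lambda(E)\chi_T\|$ also satisfies $\E\Phi^s\le Ce^{-cL}$.

Since $|\x-\y|>L\ge\ell+4$, the function $\chi_\y$ vanishes on $\Lambda$. Lemma~\ref{lem:GRI}, applied with $\omega'=\omega$ to $\psi\in\Ran G\chi_\y$, gives $\|\chi_\x G\chi_\y\|\le C\Phi\|G\|$. As $\Phi\le\|G_\Lambda(E)\|$, the Cauchy-Schwarz inequality yields
\[
\E\|\chi_\x G\chi_\y\|^s\le C(\E\Phi^s)^{1/2}\Big(\E\big\{\|G_\Lambda(E)\|^{3s}+\|G\|^{3s}\big\}\Big)^{1/2} .
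\]
The last factor is at most $C|Q|\le CL^{nd}$ by Corollary~\ref{cor:apriori}.
\end{proof}

\subsection{Clustered configurations}

\begin{lem}\label{lem:cluster}
If $\max(\diam\x,\diam\y)\le L/2$, then $\E\|\chi_\x G\chi_\y\|^s\le CL^{4nd}a_n(L,\eps)^2$.
\end{lem}
\begin{proof}
Choose $i,j$ with $|x_i-y_j|\ge2L+7$. Let $\Lambda_1$ and $\Lambda_2$ be the $L$-cubes in $Q$ around $(x_i,\dots,x_i)$ and $(y_j,\dots,y_j)$, with shells $T_1$ and $T_2$. No factor of $\Lambda_1$ meets a factor of $\Lambda_2$. Let $S$ consist of the edges of factors of $Q$ which are contained in
\[
\{z\in\R^d:L\le|z-x_i|\le L+3\}\cup\{z\in\R^d:L\le|z-y_j|\le L+3\} .
\]
Up to a null set, a point of $\Lambda_r$ lies in $T_r$ exactly when one of its particles is on an edge of $S$, for $r=1,2$.

Define $\omega'$ by replacing the variables $(\omega_e)_{e\in S}$ with independent copies, and put
\[
\Phi_1=\|\chi_\x(H_{\Lambda_1}(\omega')-E)^{-1}\chi_{T_1}\|,\qquad
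\Phi_2=\|\chi_\y(H_{\Lambda_2}(\omega')-E)^{-1}\chi_{T_2}\| .
\]
The function $\chi_\y$ vanishes on $\Lambda_1$, and $\chi_{T_1}$ vanishes on $\Lambda_2$. Apply Lemma~\ref{lem:GRI} first in $\Lambda_1$ to $\psi\in\Ran G\chi_\y$, and then in $\Lambda_2$ to $\psi\in\Ran G\chi_{T_1}$. Since $G$ is self-adjoint, we obtain
\[
\|\chi_\x G\chi_\y\|\le C\Phi_1\|\chi_\y G\chi_{T_1}\|\le C\Phi_1\Phi_2\|\chi_{T_2}G\chi_{T_1}\|\le C\Phi_1\Phi_2\|\chi^SG\chi^S\| .
\]
Now $\Phi_1$ and $\Phi_2$ are independent, and neither depends on $(\omega_e)_{e\in S}$. Integrating over these variables first, Corollary~\ref{cor:apriori} gives
\[
\E\|\chi_\x G\chi_\y\|^s\le C|Q|^2\,\E\Phi_1^s\;\E\Phi_2^s .
\]
As $\omega'$ has the same law as $\omega$, Lemma~\ref{lem:geo} bounds each expectation by $CL^{nd}a_n(L,\eps)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:FM}]
Write $A_k=a_n(L_k,\eps)$. By Lemmas~\ref{lem:split} and \ref{lem:cluster}, there are $D\ge2$, $\beta>0$ and $k_*$, all independent of $\eps\le\eps'$, such that
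\[
A_{k+1}\le D^kA_k^2+e^{-\beta2^{k+1}}\qquad\text{for }k\ge k_* .
\]
Put $B_k=D^{k+1}(A_k+e^{-\beta2^k})$. For $k\ge k_*$ we then have
\[
B_{k+1}\le D^{k+2}\big(D^kA_k^2+2e^{-\beta2^{k+1}}\big)\le B_k^2 .
\]
Take $k_0\ge k_*$ large and $\eps=\eps_n:=c_0/L_{k_0}\le\eps'$. Since $D^k$ grows only like a power of $L_k$, Theorem~\ref{thm:ILS} gives $B_{k_0}\le e^{-1}$. Hence $A_k\le B_k\le\exp(-2^{k-k_0})$ for all $k\ge k_0$. The remaining $A_k$ are bounded by Corollary~\ref{cor:apriori}.
\end{proof}

\section{Spectral Projections}

From now on $n=N$, $\eps_0=\eps_N$ and $I=[0,\eps_0]$. The next theorem says that, with high probability, each energy in $I$ is negligible either near $\x$ or near $\y$.

\begin{thm}\label{thm:proj}
There is $m>0$ with the following property. For all $\x,\y\in\Z^{Nd}$, outside an event of probability at most $Ce^{-m\,d_H(\x,\y)}$, the interval $I$ splits into disjoint Borel sets $A$ and $B$, depending on $\omega,\x,\y$, such that
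\begin{equation}\label{eq:proj}
\|\chi_\x P_\omega(A)\|+\|\chi_\y P_\omega(B)\|\le Ce^{-m\,d_H(\x,\y)} .
\end{equation}
\end{thm}
\begin{proof}
We may assume $d_H(\x,\y)\ge9$. Take $L=L_k$ with $L_{k+1}\le d_H(\x,\y)<L_{k+2}$, so that $L\ge d_H(\x,\y)/25$. Let $\Lambda_\x$ and $\Lambda_\y$ be the $L$-cubes around $\x$ and $\y$ in $\Gamma^N$, with shells $T_\x$ and $T_\y$. By symmetry, assume that some $x_j$ is at distance at least $2L+7$ from every $y_i$. Then $H_{\Lambda_\y}$ does not depend on the edges of the $j$-th factor of $\Lambda_\x$.

Put $\Phi_\x(E)=\|\chi_\x G_{\Lambda_\x}(E)\chi_{T_\x}\|$, and define $\Phi_\y(E)$ likewise. By Lemma~\ref{lem:geo} and Theorem~\ref{thm:FM}, there is a constant $b>0$ such that
\[
\E\Phi_\x(E)^s+\E\Phi_\y(E)^s\le Ce^{-3bL}\qquad\text{for }E\in I .
\]
Let $M=\lceil e^{bL}\rceil$ and $\delta=M^{-1/4}$. Cut $I$ into disjoint intervals $I_1,\dots,I_M$ of length at most $1/M$, and fix $E_i\in I_i$. Consider two conditions.
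\begin{enumerate}[(a)]
\item For every $i$, both $\Phi_\x(E_i)$ and $\Phi_\y(E_i)$ are defined and at most $1/M$.
\item No $E_i$ is at distance less than $\delta$ from both $\sigma(H_{\Lambda_\x})$ and $\sigma(H_{\Lambda_\y})$.
\end{enumerate}
By Markov's inequality, (a) fails with probability at most $CM^{1+s}e^{-3bL}\le Ce^{-bL}$. If (b) fails, then $H_{\Lambda_\y}$ has an eigenvalue $\lambda\le2$ with $\dist(\lambda,\sigma(H_{\Lambda_\x}))<2\delta$. There are at most $|\Lambda_\y|$ eigenvalues $\lambda\le2$. For each of them, apply Theorem~\ref{thm:wegner}(ii) to the $j$-th factor of $\Lambda_\x$. It follows that (b) fails with probability at most $C|\Lambda_\y||\Lambda_\x|^2\delta^\alpha\le Ce^{-cL}$.

Assume (a) and (b). Let $A$ be the union of those $I_i$ for which $\dist(E_i,\sigma(H_{\Lambda_\x}))\ge\delta$, and let $B=I\setminus A$. If $I_i\subset A$ and $\psi\in\Ran P_\omega(I_i)$ is a unit vector, then $\|(H-E_i)\psi\|\le1/M$. So Lemma~\ref{lem:GRI}, with $Q=\Gamma^N$ and $\omega'=\omega$, gives
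\[
\|\chi_\x\psi\|\le CM^{-1}+C\delta^{-1}M^{-1}\le CM^{-3/4} .
\]
Consequently,
\[
\|\chi_\x P_\omega(A)\|^2=\|\chi_\x P_\omega(A)\chi_\x\|\le\sum_{I_i\subset A}\|\chi_\x P_\omega(I_i)\|^2\le CM^{-1/2} .
\]
By (b), the same argument applies to $\y$ and $B$.
\end{proof}

We shall use \eqref{eq:proj} together with the identity
\begin{equation}\label{eq:identity}
\chi_\x f(H)P_\omega(I)\chi_\y=\chi_\x P_\omega(A)\,f(H)\,P_\omega(I)\chi_\y+\chi_\x P_\omega(I)\,f(H)\,P_\omega(B)\chi_\y .
\end{equation}

\section{Exponential Localization}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
By Theorem~\ref{thm:proj}, \eqref{eq:dH} and the Borel-Cantelli lemma, the following holds almost surely: for every $\y$, a splitting satisfying \eqref{eq:proj} exists for all but finitely many $\x$. Fix such an $\omega$.

Let $\psi$ be a normalized eigenfunction with eigenvalue $\lambda\in I$, and fix $\y$ with $\chi_\y\psi\ne0$. If $|\x|$ is large enough, then $\|\chi_\y P_\omega(B)\|<\|\chi_\y\psi\|$, so $\lambda\notin B$. Therefore $\lambda\in A$ and $\|\chi_\x\psi\|\le Ce^{-m(|\x|-|\y|)}$. This is the required decay.

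To see that the spectrum in $I$ is pure point, let $\phi=P_\omega(I)\chi_\y g$ with $\|g\|=1$. By \eqref{eq:identity}, for all but finitely many $\x$,
\[
\sup_{|f|\le1}\|\chi_\x f(H)\phi\|\le Ce^{-m(|\x|-|\y|)} .
\]
Moreover, $\|\nabla f(H)\phi\|^2\le\eps_0$. By Rellich's theorem, $\{f(H)\phi:|f|\le1\}$ is relatively compact in $L^2(\Gamma^N)$. Suppose that the spectral measure of $\phi$ has a continuous part $\rho\ne0$, and let $F(t)=\rho((-\infty,t])/\rho(\R)$. For $k\in\Z$, let $f_k$ vanish at the atoms of the spectral measure and equal $e^{2\pi ikF}$ elsewhere. Since $F$ maps $\rho/\rho(\R)$ to Lebesgue measure on $[0,1]$, the vectors $f_k(H)\phi$ are orthogonal and have the same nonzero norm. This contradicts compactness. So $\phi$ lies in the pure point subspace, and such vectors span a dense subspace of $\Ran P_\omega(I)$.
\end{proof}

\section{Dynamical Localization}

It remains to pass from the operator norm to the Hilbert-Schmidt norm.

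\begin{lem}\label{lem:HS}
For all $\omega$ and $\x$, we have $\|\chi_\x P_\omega(I)\|_2\le C$.
\end{lem}
\begin{proof}
Let $w(\z)=e^{-|\z-\x|}$. Let $t_k$ be the supremum of $\|wR\|_2^2$ over all orthogonal projections $R\le P_\omega(I)$ of rank at most $k$; clearly $t_k\le k$. For $\psi\in\Ran P_\omega(I)$, \eqref{eq:ims} gives
\[
\|\nabla(w\psi)\|^2\le\|wH\psi\|\,\|w\psi\|+\|w\psi\|^2\le\tfrac12\|wH\psi\|^2+\tfrac32\|w\psi\|^2 .
\]
Apply \eqref{eq:poincare} to $w\psi$ and sum over an orthonormal basis of $\Ran R$. We find
\[
\|wR\|_2^2\le\|\Pi w\|_2^2+\pi^{-2}\big(\tfrac12\|wHR\|_2^2+\tfrac32\|wR\|_2^2\big) .
\]
Here $\|\Pi w\|_2^2=\int_{\Gamma^N}w^2\le C$. The operator $HR$ is a contraction, and its range is a subspace of $\Ran P_\omega(I)$ of dimension at most $k$. Hence $\|wHR\|_2^2\le t_k$. It follows that $t_k\le C+2\pi^{-2}t_k$, so $t_k$ is bounded uniformly in $k$. Let $k\to\infty$ and use $\chi_\x\le e\,w$.
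\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
The suprema over $f$ are measurable. Indeed, the Hilbert-Schmidt norm is lower semicontinuous under strong convergence, so they may be restricted to a countable uniformly dense set of continuous functions on $I$ bounded by $1$.

Let $|f|\le1$. When \eqref{eq:proj} holds, \eqref{eq:identity} and Lemma~\ref{lem:HS} give
\[
\|\chi_\x f(H)P_\omega(I)\chi_\y\|_2\le C\|\chi_\x P_\omega(A)\|+C\|\chi_\y P_\omega(B)\|\le Ce^{-m\,d_H(\x,\y)} .
\]
On the exceptional event of Theorem~\ref{thm:proj}, the left side is at most $C$ by Lemma~\ref{lem:HS}. This proves \eqref{eq:kernel}.

Finally, choose a finite set $K'\subset\Z^{Nd}$ with $\chi_K\le\sum_{\y\in K'}\chi_\y$. Then
\[
\|X^{p/2}f(H)P_\omega(I)\chi_K\|_2^2\le\sum_{\y\in K'}\sum_{\x\in\Z^{Nd}}(|\x|+1)^p\,\|\chi_\x f(H)P_\omega(I)\chi_\y\|_2^2 ,
\]
and \eqref{eq:moments} follows from \eqref{eq:kernel} and \eqref{eq:dH}.
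\end{proof}

\begin{thebibliography}{99}

\bibitem{AENSS} M.~Aizenman, A.~Elgart, S.~Naboko, J.~H.~Schenker and G.~Stolz, \emph{Moment analysis for localization in random Schr\"odinger operators}, Invent. Math. \textbf{163} (2006), 343--413.

\bibitem{ASFH} M.~Aizenman, J.~H.~Schenker, R.~M.~Friedrich and D.~Hundertmark, \emph{Finite-volume fractional-moment criteria for Anderson localization}, Comm. Math. Phys. \textbf{224} (2001), 219--253.

\bibitem{AW} M.~Aizenman and S.~Warzel, \emph{Localization bounds for multiparticle systems}, Comm. Math. Phys. \textbf{290} (2009), 903--934.

\bibitem{BNSS} A.~Boutet de Monvel, S.~Naboko, P.~Stollmann and G.~Stolz, \emph{Localization near fluctuation boundaries via fractional moments and applications}, J. Anal. Math. \textbf{100} (2006), 83--116.

\bibitem{Ch1} V.~Chulaevsky, \emph{Fixed-energy multi-particle MSA implies dynamical localization}, arXiv:1206.1952.

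\bibitem{Ch2} V.~Chulaevsky, \emph{Exponential decay of eigenfunctions in a continuous multi-particle Anderson model with sub-exponentially decaying interaction}, arXiv:1408.4646.

\bibitem{CBS} V.~Chulaevsky, A.~Boutet de Monvel and Y.~Suhov, \emph{Dynamical localization for a multi-particle model with an alloy-type external random potential}, Nonlinearity \textbf{24} (2011), 1451--1472.

\bibitem{CS} V.~Chulaevsky and Y.~Suhov, \emph{Multi-particle Anderson localisation: induction on the number of particles}, Math. Phys. Anal. Geom. \textbf{12} (2009), 117--139.

\bibitem{CS2} V.~Chulaevsky and Y.~Suhov, \emph{Efficient multi-particle localization bounds in continuous random media}, RIMS K\^oky\^uroku \textbf{1902}.

\bibitem{CT} J.-M.~Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

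\bibitem{ETV} A.~Elgart, M.~Tautenhahn and I.~Veseli\'c, \emph{Anderson localization for a class of models with a sign-indefinite single-site potential via fractional moment method}, Ann. Henri Poincar\'e \textbf{12} (2011), 1571--1599.

\bibitem{EHS} P.~Exner, M.~Helm and P.~Stollmann, \emph{Localization on a quantum graph with a random potential on the edges}, Rev. Math. Phys. \textbf{19} (2007), 923--939.

\bibitem{FW} M.~Fauser and S.~Warzel, \emph{Multiparticle localization for disordered systems on continuous space via the fractional moment method}, Rev. Math. Phys. \textbf{27} (2015); arXiv:1402.5832.

\bibitem{GK} F.~Germinet and A.~Klein, \emph{Bootstrap multiscale analysis and localization in random media}, Comm. Math. Phys. \textbf{222} (2001), 415--448.

\bibitem{KN} A.~Klein and S.~T.~Nguyen, \emph{Bootstrap multiscale analysis and localization for multi-particle continuous Anderson Hamiltonians}, J. Spectr. Theory \textbf{5} (2015); arXiv:1311.4220.

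\bibitem{KP} F.~Klopp and K.~Pankrashkin, \emph{Localization on quantum graphs with random vertex couplings}, J. Stat. Phys. \textbf{131} (2008), 651--673.

\bibitem{Sab} M.~Sabri, \emph{Anderson localization for a multi-particle quantum graph}, Rev. Math. Phys. \textbf{26} (2014); arXiv:1201.6247.

\bibitem{Sto2} P.~Stollmann, \emph{Wegner estimates and localization for continuum Anderson models with some singular distributions}, Arch. Math. \textbf{75} (2000), 307--311.

\bibitem{Sto} P.~Stollmann, \emph{Caught by Disorder: Bound States in Random Media}, Birkh\"auser, Boston, 2001.

\end{thebibliography}
\end{document}
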